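# A Zariski–Nagata theorem for ramified and singular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani, Grifo and Jeffries described the symbolic powers of a prime containing $p$ by differential operators and a $p$-derivation. Their theorems concern smooth algebras over $\mathbb Z$ or over an unramified discrete valuation ring. We replace smoothness by regularity, allowing arbitrary ramification and arbitrary residue fields, and we obtain a closed formula valid in every complete regular local ring of residue characteristic $p$. We then give an intrinsic version, using additive operators with values in Witt vectors. Its validity is governed by the Hilbert–Samuel function, and it has a variant that holds in every commutative ring.

## 1. Introduction

Rings are commutative, $p$ is a prime number, and $Q^{(n)}$ is the preimage in $R$ of $Q^nR_Q$. A *$p$-derivation* on a $p$-torsion-free ring is a map $\delta$ such that $f\mapsto f^p+p\delta(f)$ is a ring homomorphism. A *Cohen ring* is a complete discrete valuation ring (DVR) with uniformizer $p$. A ring of characteristic $p$ is *F-finite* if its Frobenius map is finite.

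### Known results

For a prime $Q\ni p$, consider the formula

$$Q^{(n)}=\{f:\ \delta^a\partial(f)\in Q\ \text{ for all differential operators }\partial\text{ of order}\le b,\ a+b<n\}.\tag{ZN}$$

- De Stefani, Grifo and Jeffries [DGJ1, Theorem 3.23] proved (ZN) when $R$ has a $p$-derivation and is essentially smooth over $\mathcal O$, where $\mathcal O$ is $\mathbb Z$ or a DVR with uniformizer $p$. They use $\mathcal O$-linear operators and assume that the residue field $\kappa(Q)$ is separable over $\mathcal O/p$.
- In [DGJ3, Theorem B] they removed separability for polynomial rings over a Cohen ring, using $\mathbb Z$-linear operators.
- For singular algebras essentially of finite type over a field, $Q^{(n)}$ is the common kernel of the differential operators $R\to R/Q$ of order $<n$. See Brumfiel [Br], Cid-Ruiz [CR] and [DGJ3, Theorem C]. This fails for primes containing $p$ in mixed characteristic [DGJ3].
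- For ramified rings there are first-order results: the Jacobian criteria of Hochster–Jeffries [HJ], Saito [Sa] and KC [KC]. These are closely related to the case $n=2$ below.

To my knowledge, the first two items are the strongest known forms of (ZN). A $p$-derivation on $R$ forces $p\notin Q^{(2)}$, so they cannot apply at a ramified prime. They exclude, for example, the regular rings $\mathbb Z[\sqrt p\,][x]$ and $\mathbb Z[x,y]/(xy-p)$. The localization of the latter at $(x,y)$ is not essentially smooth over any DVR.

### From smooth to regular

Let $S$ be $\mathbb Z[x_1,\dots,x_N]$ or $C[[z_1,\dots,z_M]][x_1,\dots,x_N]$, with $C$ any Cohen ring. Such a ring has $p$-derivations; fix any one, $\delta$. Let $D^t$ be the module of $\mathbb Z$-linear differential operators on $S$ of order $\le t$. For $R=S/I$ put

$$\mathcal D^{a,b}(I)=\Big\{L\in\sum_{j\ge0}I^jD^{b+j}\ :\ L(I)\subseteq I^{a+1}\Big\}.$$

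For $L\in\mathcal D^{a,b}(I)$, the map $\delta^aL$ descends to a map $R\to R/pR$ (Lemma 2.2), even when $R$ has no $p$-derivation. For a prime $Q\ni p$ of $R$ define

$$Q^{\langle n\rangle_{\rm mix}}=\{f\in R:\ \delta^aL(f)\in Q\text{ for all }L\in\mathcal D^{a,b}(I),\ a+b<n\}.$$

The operators do not depend on $Q$. For $I=0$ we have $\mathcal D^{a,b}(I)=D^b$, and we recover the right side of (ZN). We use the same letter for $Q$ and its preimage in $S$; symbolic powers are taken in $R$.

**Theorem A.** *Let $Q\ni p$ be a prime of $R=S/I$.*

1. *If $R_Q$ is regular, then $Q^{(n)}=Q^{\langle n\rangle_{\rm mix}}$ for all $n\ge1$.*
2. *If $I=(g)$ and $\delta(g)\notin Q$, then*
$$Q^{(n)}=\big\{f:\ \delta^a\big(g^{b+1}\,\partial(f/g)\big)\in Q\ \text{ for all }0\le a\le b<n,\ \partial\in D^b\big\}.$$

Part (1) covers all finitely generated rings. It also covers all finitely generated algebras over complete Noetherian local rings of residue characteristic $p$.

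Part (2) applies to every prime containing $p$ in every complete regular local ring. Indeed, such a ring is $C[[z]]/(g)$ with $g\equiv p \bmod (z)$, and $\delta(g)$ is a unit if we choose $\delta(z_i)=0$.

### An intrinsic version

Let $T$ be an $R/pR$-algebra, $W_m(T)$ its ring of Witt vectors of length $m$, and $[r]$ the Teichmüller lift of the image of $r\in R$. For an additive map $D:R\to W_m(T)$ put

$$\{D,r\}(f)=D(rf)-[r]\,D(f).$$

Call $D$ a *Witt-valued operator of order $<n$* if all its $n$-fold iterated brackets vanish. For an ideal $\mathfrak a$ with $p\in\mathfrak a\subseteq Q$, define

$$Q^{\langle n\rangle}_{\mathfrak a}=\{f:\ D(f)\in W_m(Q/\mathfrak a)\text{ for all }m\text{ and all }D:R\to W_m(R/\mathfrak a)\text{ of order}<n\}.$$

Here $W_m(Q/\mathfrak a)$ is the set of vectors with all components in $Q/\mathfrak a$. Write $Q^{\langle n\rangle}$ when $\mathfrak a=pR$. This definition involves no presentation of $R$ and no Frobenius lift.

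**Theorem B.** *Let $R$ be a Noetherian ring such that either*

- *(i) $R$ is essentially of finite type over a complete Noetherian local ring, or over any DVR of mixed characteristic; or*
- *(ii) $R/pR$ is F-finite.*

*If $Q\ni p$ and $R_Q$ is regular, then $Q^{(n)}=Q^{\langle n\rangle}$ for all $n$. If $R$ is regular and satisfies (ii), then for each $n$ one finite set of operators suffices for all $Q\ni p$.*

Some finiteness hypothesis is necessary (Example 5.2).

### Singular rings

Suppose $R$ is Noetherian and $R/pR$ is F-finite. For a prime $P\ni p$, write $[\kappa(P):\kappa(P)^p]=p^{r(P)}$ and put

$$H_n(P)=\operatorname{length}\ R_P[Y_1,\dots,Y_{r(P)}]/(P,Y)^n .$$

This is the Hilbert–Samuel function, normalized in the manner of Bennett [Be].

**Theorem C.** *Let $R$ be Noetherian with $R/pR$ F-finite, and let $p\in\mathfrak a\subseteq Q$. Consider the conditions:*

- *(a) $H_i(P)=H_i(Q)$ for all $i\le n$ and all primes $P$ with $\mathfrak a\subseteq P\subseteq Q$;*
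- *(b) $Q^{(i)}=Q^{\langle i\rangle}_{\mathfrak a}$ for all $i\le n$.*

*Then (a) implies (b). If $\kappa(Q)$ is perfect, then (b) implies (a).*

It follows that regularity is the optimal hypothesis for normal finitely generated rings (Corollary 4.5). If the operators may depend on $Q$, no hypothesis on $R$ is needed.

**Theorem D.** *Let $R$ be any ring and $Q\ni p$ a prime. Then $Q^{(n)}$ is the common kernel of the operators $R\to W_n(\kappa(Q))$ of order $<n$.*

*More generally, every $Q$-primary ideal $\mathfrak q\supseteq Q^n$ is the common kernel of a family of such operators. If $R$ is Noetherian, $\operatorname{length}R_Q/(\mathfrak q,p)R_Q$ operators suffice. If also $R/pR$ is F-finite, they can be taken with values in $W_m(R/Q)$ for some $m$.*

### Standard facts used

- **(Joyal [Jo].)** If $S$ has a $p$-derivation, every ring map $S\to T$ lifts, naturally in $T$, to a ring map $\tau:S\to W(T)$. When $T$ is a perfect field, $\tau\delta=\delta\tau$, where $\delta(w)=(Fw-w^p)/p$ on $W(T)$.
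- **(Cohen; [Ma, §29], [St, Tag 07NJ].)** Every field of characteristic $p$ is the residue field of a Cohen ring $C$, and $C$ is $p$-adically formally smooth over $\mathbb Z$. Hence a local map $C\to O/\mathfrak b$ lifts to $O$ whenever $O$ is complete Noetherian local, or local with nilpotent maximal ideal.
- **(Nagata [Na]; [Ma, Theorem 30.10].)** Let $K$ be a field and $P$ a prime of $K[[z]]$. The Jacobian matrix of generators of $P$, taken with respect to all derivations of $K[[z]]$, has rank $\operatorname{ht}P$ modulo $P$.
- **(Kunz [Ku, Proposition 2.3].)** For primes $P\subseteq Q$ of an F-finite Noetherian ring $T$, one has $r(P)=r(Q)+\dim T_Q/PT_Q$.

## 2. Proof of Theorem A

For now let $S$ be any Noetherian $p$-torsion-free ring, $R=S/I$, and $Q\supseteq I+pS$ a prime. Put $A=S_Q$ and $\mathfrak m=QA$, and let $k$ be the perfect closure of $\kappa(Q)$. Nonpositive powers of an ideal denote the unit ideal, and $D^t=0$ for $t<0$.

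### 2.1. Operator calculus

Differential operators extend uniquely to localizations. With $\operatorname{ad}_u\partial=\partial u-u\partial$, the extension satisfies

$$\partial\circ u^{-1}=\sum_{j\ge0}(-1)^ju^{-j-1}\operatorname{ad}_u^j\partial .\tag{1}$$

Let $E^t=A\cdot D^t$, acting on $A$. By (1), we have $E^tE^{t'}\subseteq E^{t+t'}$ and $\operatorname{ad}_rE^t\subseteq E^{t-1}$ for $r\in A$. Also $E^t(\mathfrak c^n)\subseteq\mathfrak c^{n-t}$ for every ideal $\mathfrak c$ [DGJ1, Proposition 3.2].

Put $\mathcal F^b=\sum_{j\geq 0}I^jE^{b+j}$. Induction on $l$ gives $E^tI^l\subseteq\sum_{i=0}^lI^{l-i}E^{t-i}$. Therefore

$$\mathcal F^b\mathcal F^{b'}\subseteq\mathcal F^{b+b'},\qquad \mathcal F^b(\mathfrak c^n)\subseteq\mathfrak c^{n-b}\quad\text{for every ideal }\mathfrak c\supseteq IA.\tag{2}$$

In the next two lemmas $S$ has a $p$-derivation $\delta$. Joyal's map $\tau:S\to W(k)$ extends to a local map on $A$. Let $v(f)$ be the $p$-adic valuation of $\tau(f)$. Then $v\ge s$ on $\mathfrak m^s$.

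**Lemma 2.1.** *For $f\in S$, one has $v(f)\ge s$ if and only if $\delta^a(f)\in Q$ for all $a<s$. If $v(f)=a$, then $\delta^a(f)\notin Q$.*

*Proof.* The Frobenius of $W(k)$ preserves valuations. So $\delta(w)=(Fw-w^p)/p$ lowers each finite positive valuation by exactly one, and $\delta(0)=0$. Now use $\tau\delta=\delta\tau$ and $\tau^{-1}(pW(k))=Q$. ∎

**Lemma 2.2.** *For $L\in\mathcal D^{a,b}(I)$, the map $\delta^aL$ induces a map $R\to R/pR$. Moreover $Q^{(n)}\subseteq Q^{\langle n\rangle_{\rm mix}}$.*

*Proof.* Let $\mathfrak b=I+pS$. We have
$$\delta(xy)=x^p\delta y+y^p\delta x+p\,\delta x\,\delta y,\qquad \delta(x+y)\equiv\delta x+\delta y \bmod (xy).$$
By induction, $\delta(\mathfrak b^{s+1})\subseteq\mathfrak b^s$. Hence $\delta$ turns congruences modulo $\mathfrak b^{s+1}$ into congruences modulo $\mathfrak b^s$. Since $L(I)\subseteq\mathfrak b^{a+1}$, the first claim follows.

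By (1), $L(IA)\subseteq I^{a+1}A$. By (2), $L(\mathfrak m^n)\subseteq\mathfrak m^{n-b}$. So if $a+b<n$ and $f\in S$ lies in $IA+\mathfrak m^n$, then $Lf\in\mathfrak m^{a+1}$. Lemma 2.1 gives $\delta^aLf\in Q$. ∎

### 2.2. Taylor coordinates

Say that $S$ *has Taylor coordinates at $Q$* if $A$ is regular, with a regular system of parameters $p,y_1,\dots,y_d$, and there is a ring map

$$\Theta=\sum_\alpha\partial_\alpha U^\alpha:\ A\to A[[U_1,\dots,U_d]]$$

with $\partial_0=\mathrm{id}$, $\partial_\alpha\in E^{|\alpha|}$ and $\Theta(y_i)=y_i+U_i$.

**Lemma 2.3.** *The rings $\mathbb Z[x]$ and $C[[z]][x]$, and their localizations, have Taylor coordinates at every prime containing $p$.*

*Proof.* The property passes to localizations, so let $S$ be one of the two rings. Write $\bar S=S/pS=K[[z]][x]$; for $S=\mathbb Z[x]$ take $K=\mathbb F_p$ and no $z$. Let $\bar Q=Q/pS$, and choose a regular system of parameters $p,y_1,\dots,y_d$ of $A$.

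Fix a $p$-basis $\{\lambda\}$ of $K$. The *basic* derivations of $\bar S$ are the $\partial/\partial z_i$, the $\partial/\partial x_i$, and the $\partial/\partial\lambda$ acting on coefficients. We claim that there are basic derivations $\eta_1,\dots,\eta_d$ with $\det(\eta_i\bar y_j)$ a unit of $A/pA$.

*Suppose first that there are no variables $x$.* Let $f_1,\dots,f_e$ generate $\bar Q$. Let $N\subseteq\bar S^e$ be the submodule spanned by the vectors $(\eta f_j)_j$ with $\eta$ basic. On any finite set of polynomials, a derivation $\vartheta$ of $\bar S$ agrees with a finite sum
$$\sum\vartheta(\lambda)\,\partial/\partial\lambda+\sum\vartheta(z_i)\,\partial/\partial z_i.$$
Truncating the $f_j$ shows that $(\vartheta f_j)_j\in N+(z)^l\bar S^e$ for every $l$. By Krull's theorem this vector lies in $N$. Nagata's criterion now gives the claim.

*In general, homogenize.* Put $O=K[[z]][w_0,\dots,w_N]$ and $x_i=w_i/w_0$, so that $O[1/w_0]=\bar S[w_0^{\pm1}]$. The prime $Q'=O\cap\bar Q\bar S[w_0^{\pm1}]$ is homogeneous in $w$, so it lies in $(z,w)$.

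Let $Q''$ be a minimal prime of $Q'K[[z,w]]$. That ideal is radical because $O$ is excellent, and $\operatorname{ht}Q''=\operatorname{ht}Q'=d$. Thus the $\bar y_j$ form a regular system of parameters of $K[[z,w]]_{Q''}$. By the first case, their Jacobian matrix with respect to $\lambda,z,w$ has rank $d$ at $Q''$. On $\bar S$, each $\partial/\partial w_i$ is an $O[1/w_0]$-linear combination of the $\partial/\partial x_j$. The claim follows.

Each basic $\eta$ is the reduction modulo $p$ of the linear coefficient of a ring map $\theta:S\to S[[t]]$ with $\theta\equiv\mathrm{id}\bmod t$. For a variable, use translation by $t$. For $\partial/\partial\lambda$, lift
$$C\to C[[t]]/(t^2,pt),\qquad c\mapsto c+(\partial\bar c/\partial\lambda)\,t$$
to $C[[t]]$ by formal smoothness, and extend coefficientwise.

Compose the maps belonging to $\eta_1,\dots,\eta_d$, using separate variables, and localize. This gives $\Theta:A\to A[[t_1,\dots,t_d]]$ whose $t^\beta$-coefficient lies in $D^{|\beta|}$. The series $U_i=\Theta(y_i)-y_i$ have no constant term and an invertible linear part, so $A[[t]]=A[[U]]$. The $U^\alpha$-coefficient of $\Theta$ is an $A$-linear combination of its $t^\beta$-coefficients with $|\beta|\le|\alpha|$. ∎

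### 2.3. The main construction

The next statement does not involve $\delta$.

**Proposition 2.4.** *Suppose that $S$ has Taylor coordinates at $Q$ and that $A/IA$ is regular. Let $f\in IA+\mathfrak m^s$ with $f\notin IA+\mathfrak m^{s+1}$. Then there are $a,b\geq 0$ with $a+b=s$, an operator $L\in\mathcal D^{a,b}(I)$ and a unit $u\in A$ such that*
$$L(f)\equiv u\,p^a \pmod{\mathfrak m^{a+1}}.$$

*Proof.* **Reductions.** It suffices to find $L\in\mathcal F^b$ that satisfies the congruence and $L(IA)\subseteq I^{a+1}A$. Indeed, after multiplication by an element of $S\setminus Q$, such an $L$ comes from some $L_0\in\sum I^jD^{b+j}$. The ideal of $S$ generated by $L_0(I)$ is finitely generated and maps into $I^{a+1}A$. One more multiplication by an element of $S\setminus Q$ puts $L_0$ in $\mathcal D^{a,b}(I)$.

Any such $L$ sends $IA$ into $\mathfrak m^{a+1}$, so we may assume that $f\in\mathfrak m^s$.

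We may also replace $y$ by any $y'$ such that $p,y'$ is a regular system of parameters. The matrix of linear terms of the series $\Theta(y'_i)-y'_i$ is invertible, because modulo $\mathfrak m$ it is the change of basis in $\mathfrak m/(\mathfrak m^2+pA)$. So these series can serve as new variables, as in Lemma 2.3.

Since $A/IA$ is regular, any elements of $IA$ lifting a basis of $(IA+\mathfrak m^2)/\mathfrak m^2$ generate $IA$. We can therefore choose $y$ so that, with $J=(y_1,\dots,y_c)$, one of the following holds:

- *Unramified case:* $p\notin IA+\mathfrak m^2$ and $IA=J$.
- *Ramified case:* $IA=J+g_0A$ with $g_0\equiv p\bmod\mathfrak m^2$.

**Eliminating $J$.** Regard $\mathbb N^c$ as a subset of $\mathbb N^d$, and put
$$\Pi=\sum_{\gamma\in\mathbb N^c,\ |\gamma|\le s}(-y)^\gamma\partial_\gamma\ \in\mathcal F^0 .$$
Modulo $J^{s+1}$, this is $\Theta$ followed by the substitution $U_i\mapsto-y_i$ for $i\le c$ and $U_i\mapsto0$ for $i>c$. So $\Pi$ induces a ring map $A\to A/J^{s+1}$ that kills $J$. Also $\Pi\equiv\mathrm{id}\bmod J$.

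Let $e=\Pi(f)$. Then $e\in\mathfrak m^s$ by (2), and $e\notin IA+\mathfrak m^{s+1}$. Write
$$e=\sum_{|\beta|\le s}c_\beta\,p^{s-|\beta|}y^\beta,\qquad c_\beta\in A.$$
As in [DGJ1, Proposition 3.22], choose $\alpha$ of maximal degree such that $c_\alpha$ is a unit. The Leibniz rule gives
$$\partial_\alpha(e)=\sum_\beta\sum_{\gamma\le\alpha,\beta}\partial_{\alpha-\gamma}(c_\beta)\binom\beta\gamma p^{s-|\beta|}y^{\beta-\gamma}.$$
The term indexed by $(\beta,\gamma)$ lies in $\mathfrak m^{s-|\gamma|}$. If $\gamma=\alpha$ and $\beta\ne\alpha$, then $c_\beta\in\mathfrak m$ by maximality. Hence
$$\partial_\alpha(e)\equiv c_\alpha\,p^{s-|\alpha|}\pmod{\mathfrak m^{s-|\alpha|+1}}.\tag{3}$$

**Unramified case.** Take $b=|\alpha|$, $a=s-b$ and $L=\partial_\alpha\Pi\in\mathcal F^b$. Then $L(IA)\subseteq\partial_\alpha(J^{s+1})\subseteq J^{a+1}$, and (3) is the required congruence.

**Ramified case.** Here $p\in IA+\mathfrak m^2$, so the terms of $e$ with $|\beta|<s$ lie in $IA+\mathfrak m^{s+1}$. Thus $|\alpha|=s$, and $\partial_\alpha(e)$ is a unit by (3).

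Put $g=\Pi(g_0)\in IA$. Since $\Pi(p)=p$ and $\Pi(\mathfrak m^2)\subseteq\mathfrak m^2$, we have $w:=g-p\in\mathfrak m^2$. Since $\Pi$ is a ring map modulo $J^{s+1}$,
$$\Pi(IA)\subseteq gA+J^{s+1}.$$
By (1), the operator
$$G=g^{s+1}\circ\partial_\alpha\circ g^{-1}=\sum_{j=0}^s(-1)^jg^{s-j}\operatorname{ad}_g^j\partial_\alpha$$
lies in $\mathcal F^0$. It maps $gA$ into $g^{s+1}A$, and by (2) it preserves $I^{s+1}A$. So $L=G\Pi\in\mathcal F^0$ satisfies $L(IA)\subseteq I^{s+1}A$.

Additive maps commute with $p$, so $\operatorname{ad}_g=\operatorname{ad}_w$. Consequently $(\operatorname{ad}_g^j\partial_\alpha)(e)$ is an integer combination of the elements
$$w^{j-l}\,\partial_\alpha(w^le)\ \in\ \mathfrak m^{2(j-l)}\,\mathfrak m^{(2l+s)-s}=\mathfrak m^{2j}.$$
The $j$-th term of $G(e)$ therefore lies in $\mathfrak m^{s+j}$. This gives
$$L(f)\equiv g^s\partial_\alpha(e)\equiv p^s\partial_\alpha(e)\pmod{\mathfrak m^{s+1}}.$$
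Take $a=s$ and $b=0$. ∎

### 2.4. Conclusion

*Proof of Theorem A(1).* One inclusion is Lemma 2.2. If $f\notin Q^{(n)}$, then Lemma 2.3 and Proposition 2.4 give $L\in\mathcal D^{a,b}(I)$ with $a+b<n$ and $v(Lf)=a$. By Lemma 2.1, $\delta^aL(f)\notin Q$. ∎

*Proof of Theorem A(2).* For $\partial\in D^b$ and $a\le b$, formula (1) shows that $g^{b+1}\partial g^{-1}\in\mathcal D^{a,0}(I)$. So the conditions are necessary by Lemma 2.2.

Conversely, suppose that they hold for $f$. By Lemma 2.1, $v(g)=1$, and
$$v\big(g^{b+1}\partial(f/g)\big)\ge b+1\tag{4}$$
for all $b<n$ and $\partial\in D^b$. Then (4) also holds for $\partial\in E^b$.

Let $\rho=\tau\circ\Theta:A\to W(k)[[U]]$. It sends $p,y_i$ to $p,\ \tau(y_i)+U_i$, which is a regular system of parameters. So $\rho$ is faithfully flat [Ma, Theorem 23.1], and $\mathfrak m$ generates the maximal ideal $(p,U)=(\rho(g),U)$.

The $U^\alpha$-coefficient of $\rho(f)/\rho(g)\in W(k)[1/p][[U]]$ is
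$$\tau\big(g^{|\alpha|+1}\partial_\alpha(f/g)\big)\big/\tau(g)^{|\alpha|+1}.$$
By (4) it lies in $W(k)$ when $|\alpha|<n$. Hence $\rho(f)\in(\rho(g))+(U)^n$. Faithful flatness gives $f\in gA+\mathfrak m^n$. ∎

**Remark.** Part (2) extends to an excellent regular local ring $R$: apply the operators in $\widehat R$ and test membership in $Q\widehat R$. Indeed, $Q\widehat R$ is radical. For each of its minimal primes $Q'$, the map $R_Q\to\widehat R_{Q'}$ is flat and $Q$ generates the maximal ideal, so $Q^{(n)}=R\cap Q'^{(n)}$.

## 3. Witt-valued operators

We imitate Grothendieck's modules of principal parts. For an $R/pR$-algebra $T$, let $\Delta\subseteq W(T)\otimes_{\mathbb Z}R$ be the ideal generated by all
$$\xi_r=1\otimes r-[r]\otimes1,$$
and put
$$M_n(T)=(W(T)\otimes R)/\Delta^n .$$

Note that $p=\xi_p\in\Delta$. Taking the bracket with $r$ corresponds to multiplying by $\xi_r$. So operators $R\to W_m(T)$ of order $<n$ are the same as $W(T)$-linear maps $M_n(T)\to W_m(T)$.

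For a $T$-algebra $T'$ we have $M_n(T')=M_n(T)\otimes_{W(T)}W(T')$. If $T$ is perfect, then $M_1(T)=T$.

Let $\mathfrak v$ denote the kernel of $W_m(T)\to T$. In characteristic $p$ one has $V^i(x)V(y)=V^{i+1}(Fx\cdot F^iy)$, so $\mathfrak v^m=0$.

**Lemma 3.1.** *Let $R$ be any ring, $Q\ni p$ a prime, and $k$ the perfect closure of $\kappa(Q)$. Every operator $R\to W_m(k)$ of order $<n$ kills $Q^{(n)}$. In particular $Q^{(n)}\subseteq Q^{\langle n\rangle}_{\mathfrak a}$.*

*Proof.* The ring $M_n(k)$ is local, with maximal ideal $\Delta$ and residue field $k$. The map $R\to M_n(k)$ sends $Q$ into $\Delta$ and $R\setminus Q$ to units. So it kills $Q^{(n)}$. ∎

**Lemma 3.2.** *Let $R=S/I$, and let $\tau:S\to W_{a+1}(R/pR)$ be a ring map lifting $S\to R/pR$. For $L\in\mathcal D^{a,b}(I)$, the map $\tau L$ induces an operator $R\to W_{a+1}(R/pR)$ of order $<a+b+1$.*

*Proof.* We have $\tau(I)\subseteq\mathfrak v$, so $\tau L(I)\subseteq\mathfrak v^{a+1}=0$.

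For $i\in\mathbb Z$, let $X^i$ be the additive group generated by the maps $w\cdot\tau\partial$ with $j\ge0$, $w\in\mathfrak v^j$ and $\partial\in D^{i+j}$. Then $\tau L\in X^b$ and $X^{-a-1}=0$. The identity
$$\{w\,\tau\partial,\ r\}=w\,\tau(\operatorname{ad}_r\partial)+w\,(\tau(r)-[r])\,\tau\partial$$
shows that each bracket maps $X^i$ into $X^{i-1}$. ∎

Together with Lemma 2.1, these lemmas show that whenever $S$ has a $p$-derivation,
$$Q^{(n)}\subseteq Q^{\langle n\rangle}\subseteq Q^{\langle n\rangle_{\rm mix}}.\tag{5}$$

*Proof of Theorem B in case (i).* Suppose first that the base is complete. Then $R=S/I$, with $S$ a localization of $C[[z]][x]$. Joyal's map $C[[z]][x]\to W_m(R/pR)$ extends to a map $\tau$ on $S$, because $\mathfrak v$ is nilpotent.

Let $f\notin Q^{(n)}$. Proposition 2.4 gives $L\in\mathcal D^{a,b}(I)$ with $a+b<n$ and $Lf\equiv up^a\bmod\mathfrak m^{a+1}$. By Lemma 3.2, $\tau L$ has order $<n$. The image of $\tau L(f)$ in $W_{a+1}(k)$ is a unit times $p^a$, which is nonzero. So $f\notin Q^{\langle n\rangle}$. The other inclusion is Lemma 3.1.

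If the base is a DVR $\mathcal O$ of mixed characteristic, put $R'=R\otimes_{\mathcal O}\widehat{\mathcal O}$. Then $R/p^lR=R'/p^lR'$ for all $l$. Hence $Q'=QR'$ is prime, and $R_Q$ and $R'_{Q'}$ have the same completion. So $R'_{Q'}$ is regular and $Q'^{(n)}$ contracts to $Q^{(n)}$. Apply the complete case to $R'$ and restrict the operators to $R$. ∎

*Proof of Theorem D, except its last sentence.* Let $O=R_Q/\mathfrak qR_Q$. Its maximal ideal $\mathfrak n$ satisfies $\mathfrak n^n=0$. Let $C$ be a Cohen ring for $\kappa=\kappa(Q)$. Lift $C\to\kappa$ to ring maps
$$\iota:C/p^n\to O,\qquad \sigma:C/p^n\to W_n(\kappa).$$
The map $\sigma$ is injective because $p^{n-1}\ne0$ in $W_n(\kappa)$.

The ring $C/p^n$ is Artinian, local and self-injective, so the $C$-linear maps $\ell:O\to C/p^n$ separate the elements of $O$. If $R$ is Noetherian, then $O$ is a direct sum of $\operatorname{length}(O/pO)$ cyclic $C$-modules, and that many maps suffice. The corresponding maps $\sigma\ell:R\to W_n(\kappa)$ have common kernel $\mathfrak q$.

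To bound their order, put $D_{w,\mu}(f)=w\,\sigma\ell(\mu f)$ for $w\in\mathfrak v^i$ and $\mu\in\mathfrak n^j$. Write the image of $r$ in $O$ as $\iota(c)+\nu$ with $\nu\in\mathfrak n$. Then
$$\{D_{w,\mu},r\}=D_{w(\sigma(c)-[r]),\,\mu}+D_{w,\,\mu\nu},$$
so each bracket raises $i+j$ by one. If $i+j=n$, then $p^{n-j}\mu=0$, and hence $\ell(\mu f)\in p^jC/p^nC$. Thus $D_{w,\mu}(f)\in\mathfrak v^{i+j}=0$.

So each $\sigma\ell$ has order $<n$. The statement about $Q^{(n)}$ follows by taking $\mathfrak q=Q^{(n)}$ and using Lemma 3.1. ∎

## 4. The Hilbert–Samuel criterion

In this section $R$ is Noetherian and $R/pR$ is F-finite. For a prime $P\ni p$, let $k_P$ be the perfect closure of $\kappa(P)$.

**Lemma 4.1.** *The $W(k_P)$-module $M_n(k_P)$ has length $H_n(P)$, and the kernel of $R\to M_n(k_P)$ is $P^{(n)}$. If $\kappa(P)$ is perfect, then $M_n(k_P)=R_P/P^nR_P$.*

*Proof.* Write $k=k_P$. Let $b_1,\dots,b_r\in R_P$ lift a $p$-basis of $\kappa(P)$. Put
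$$O_0=R_P[Y_1,\dots,Y_r]/(P,Y)^n,\qquad O_1=O_0\otimes_{\mathbb Z[u]}\mathbb Z[u^{1/p^\infty}],\quad\text{where } u_i\mapsto b_i-Y_i .$$
Then $O_1$ is free over $O_0$, and $O_1/(P,Y)O_1=k$ because the $\bar b_i$ form a $p$-basis. So $O_1$ is local of length $H_n(P)$, and the $n$-th power of its maximal ideal is zero. The kernel of $R\to O_1$ is $P^{(n)}$. It remains to show that $O_1\cong M_n(k)$ as $R$-algebras.

A local ring with nilpotent maximal ideal and perfect residue field $k$ receives a unique ring map from $W(k)$ lifting the identity of $k$. That map sends $[c]$ to the unique lift of $c$ having $p^e$-th roots for all $e$ [Se, II, §§4–6].

We thus obtain a map $W(k)\otimes R\to O_1$. It sends $\Delta$ into the maximal ideal, so it factors through $M_n(k)$. In the other direction, define an $R_P$-algebra map $O_1\to M_n(k)$ by
$$Y_i\mapsto b_i-[\bar b_i],\qquad u_i^{1/p^e}\mapsto[\bar b_i^{1/p^e}].$$
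The composite on $M_n(k)$ fixes $R$, and it fixes $W(k)$ by uniqueness. The composite on $O_1$ fixes $R_P$ and each $u_i^{1/p^e}$, by the description of Teichmüller lifts. So the two maps are mutually inverse. ∎

Fix $\mathfrak a\ni p$, put $T=R/\mathfrak a$, and let $\Sigma\subseteq T$ be a multiplicative set. Let $B$ be the perfect closure of $\Sigma^{-1}T$, and put $\Lambda=W(B)$. The ring $B$ is reduced, has the same spectrum as $\Sigma^{-1}T$, and has residue fields $k_P$. The element $p$ is a nonzerodivisor on $\Lambda$, and $\Lambda/p=B$.

Write $M_s=M_s(B)$ and $G_s=\Delta^s/\Delta^{s+1}$. Each $G_s$ is a $B$-module, and there are exact sequences
$$0\to G_s\to M_{s+1}\to M_s\to0 .$$

Let $q=p^{n-1}$. Since $p\in\Delta$, the congruence $1\otimes r\equiv[r]\otimes1\bmod\Delta$ gives
$$1\otimes r^q=[r]^q\otimes1\quad\text{in }M_n.\tag{6}$$
Choose $e_1,\dots,e_l\in R$ generating $R/pR$ over its subring of $q$-th powers. The elements $r^qe_j$ then generate $R/p^nR$ additively. By (6), the $e_j$ generate $M_n$ over $\Lambda$.

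**Lemma 4.2 (clearing denominators).** *Let $D:R\to W_m(B)$ have order $<n$. There is an operator $D':R\to W_{m'}(T)$ of order $<n$ with the following property. For every prime $P$ of $\Sigma^{-1}T$ and every $f\in R$, the element $D'(f)$ vanishes in $W_{m'}(k_P)$ if and only if $D(f)$ vanishes in $W_m(k_P)$.*

*Proof.* Let $T'=T/\mathfrak n$ be the image of $T$ in $B$. By (6), $D(R)$ lies in the $W_m(T')$-module $N$ generated by the finitely many $D(e_j)$. Let $F$ denote the componentwise Frobenius. There are $i\ge0$ and $u\in\Sigma$ such that $[u]F^i(N)\subseteq W_m(T')$.

The ideal $\mathfrak n$ is finitely generated and becomes nilpotent in $\Sigma^{-1}T$. So there are $j\geq 0$ and $u'\in\Sigma$ with $u'x^{p^j}=0$ for all $x\in\mathfrak n$. Thus $[u']F^j$ induces an additive map $W_m(T')\to W_m(T)$. Define
$$\Psi=V^{i+j}\circ[u']F^j\circ[u]F^i:\ N\to W_{m+i+j}(T).$$

The map $\Psi$ is additive. It commutes with multiplication by each $[r]$, because $[r]V^h(x)=V^h([r]^{p^h}x)$. So $D'=\Psi D$ has order $<n$. Over $k_P$, each of the maps composing $\Psi$ is injective, which gives the last assertion. ∎

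Taking $T=R/Q$ and $\Sigma=T\setminus\{0\}$ completes the proof of Theorem D.

**Lemma 4.3.** *Suppose that $G_0,\dots,G_{s-1}$ are finite projective $B$-modules. Then:*

1. *$G_s$ is finitely generated.*
2. *For each prime $P$ of $\Sigma^{-1}T$, the sequence $0\to G_s\otimes_Bk_P\to M_{s+1}(k_P)\to M_s(k_P)\to0$ is exact.*
3. *For $m>s$, every $B$-linear map $G_s\to B\cong p^{m-1}W_m(B)$ extends to a $\Lambda$-linear map $M_{s+1}\to W_m(B)$.*

*Proof.* The module $M_s$ is an iterated extension of finite projective $\Lambda/p$-modules, so it is finitely presented over $\Lambda$. Since $M_{s+1}$ is finitely generated, (1) follows.

The resolution $0\to\Lambda\xrightarrow{p}\Lambda\to B\to0$ gives
$$\operatorname{Tor}_1^\Lambda(B,W(k_P))=0,\qquad \operatorname{Ext}^1_\Lambda(B,\Lambda[1/p]/\Lambda)=0.$$
Both groups then also vanish with $M_s$ in place of $B$. The first vanishing gives (2). The second extends the given map to $M_{s+1}\to\Lambda[1/p]/\Lambda$. Since $p^mM_{s+1}=0$, the image lies in $p^{-m}\Lambda/\Lambda\cong W_m(B)$. This gives (3). ∎

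**Proposition 4.4.** *Suppose that $H_1,\dots,H_n$ are locally constant on $\operatorname{Spec}\Sigma^{-1}T$. Then there are finitely many operators $D_j:R\to W_{m_j}(T)$ of order $<n$ such that, for every prime $P$ of $\Sigma^{-1}T$,*
$$P^{(n)}=\{f:\ D_j(f)\in W_{m_j}(P/\mathfrak a)\text{ for all }j\}.$$

*Proof.* We first show by induction that $G_s$ is finite projective for $s<n$. By Lemmas 4.3 and 4.1, it is finitely generated and its fibre at $P$ has dimension $H_{s+1}(P)-H_s(P)$. A finite module with locally constant fibre dimension over a reduced ring is finite projective. This completes the induction.

For each $s<n$, choose finitely many generators $\ell$ of $\operatorname{Hom}_B(G_s,B)$. Extend each one by Lemma 4.3(3). This gives operators $D_\ell:R\to W_n(B)$ of order $<n$.

Suppose $f\notin P^{(n)}$, and choose $s<n$ with $f\in P^{(s)}\setminus P^{(s+1)}$. By Lemmas 4.1 and 4.3(2), the image of $f$ in $M_{s+1}(k_P)$ is a nonzero element of $G_s\otimes k_P$. Since $G_s$ is finite projective, some chosen $\ell$ is nonzero on this element. Then $D_\ell(f)\ne0$ in $W_n(k_P)$.

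Now apply Lemma 4.2 to the $D_\ell$. The opposite inclusion is Lemma 3.1. ∎

*Proof of Theorem C.* Take $\Sigma=T\setminus(Q/\mathfrak a)$, so that $B$ is local with residue field $k=k_Q$. Proposition 4.4 shows that (a) implies (b).

Assume (b), and that $\kappa(Q)=k$ is perfect. We show by induction that $G_s$ is finite free for $s<n$. By Lemmas 4.3 and 4.1, $G_s$ is finitely generated and
$$G_s\otimes k=Q^sR_Q/Q^{s+1}R_Q.$$
Let $t$ be the dimension of this space.

An operator $D:R\to W_m(T)$ of order $<s+1$ gives a linear map $M_{s+1}\to W_m(B)$. Its restriction to $G_s$ takes values in the $p$-torsion $p^{m-1}W_m(B)\cong B$. Call this restriction $\ell_D$.

Every nonzero subspace of $G_s\otimes k$ contains the class of some $f\in Q^s\setminus Q^{(s+1)}$. By (b), some $\ell_D\otimes k$ is nonzero on that class. Hence the forms $\ell_D\otimes k$ span the dual space, and $t$ of them give a map $G_s\to B^t$ that is bijective after tensoring with $k$.

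By Nakayama's lemma, this map is surjective and there is a surjection $B^t\to G_s$. The composite $B^t\to B^t$ is surjective, hence bijective. So $G_s$ is free.

Lemmas 4.3(2) and 4.1 now give $H_i(P)=\sum_{s<i}\operatorname{rank}G_s$ for all $i\le n$ and all $\mathfrak a\subseteq P\subseteq Q$. This proves (a). ∎

*Proof of Theorem B in case (ii).* Let $R_Q$ be regular and let $p\in P\subseteq Q$. Then $R_P$ is regular, so $H_i(P)$ depends only on $i$ and $\dim R_P+r(P)$. By Kunz's formula,
$$\dim R_P+r(P)=\dim R_P+\dim R_Q/PR_Q+r(Q)=\dim R_Q+r(Q).$$
So Theorem C applies with $\mathfrak a=pR$.

If $R$ is regular, the same computation shows that each $H_i$ is constant on the irreducible components of $\operatorname{Spec}R/pR$. It is therefore locally constant. Apply Proposition 4.4 with $\Sigma=\{1\}$. ∎

**Corollary 4.5.** *Let $R$ be Noetherian with $R/pR$ F-finite, and let $Q\ni p$ have perfect residue field. Suppose that $R_P$ is regular for some prime $P$ with $p\in P\subseteq Q$; this holds if $R$ is normal. Then $R_Q$ is regular if and only if $Q^{(2)}=Q^{\langle2\rangle}$.*

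*In particular, a normal finitely generated ring is regular if and only if $Q^2=Q^{\langle2\rangle}$ for every maximal ideal $Q$, where $p$ is the residue characteristic of $Q$.*

*Proof.* One direction is Theorem B. For the other, note that $Q^{\langle1\rangle}=Q$ always holds. Theorem C and Kunz's formula then give
$$1+\operatorname{edim}R_Q=H_2(Q)=H_2(P)=1+\dim R_P+\dim R_Q/PR_Q\le1+\dim R_Q .$$
So $R_Q$ is regular. If $R$ is normal, take $P\subseteq Q$ minimal over $pR$; it has height at most one, so $R_P$ is regular. ∎

By (5), under the same hypotheses the equality $Q^{(2)}=Q^{\langle2\rangle_{\rm mix}}$ also forces $R_Q$ to be regular. De Stefani, Grifo and Jeffries [DGJ2, §4] asked whether equality of symbolic and mixed differential powers implies regularity, in analogy with [BJN, Theorem 10.2]. This gives a positive answer for the primes covered by Corollary 4.5.

## 5. Two examples

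**Example 5.1.** Let $R=\mathbb Z[x,y]/(g)$ with $g=p-xy$, and take $\delta(x)=\delta(y)=0$. Then $\delta(g)\equiv1\bmod(p,g)$, so Theorem A(2) applies to every prime containing $p$. Here $\tau(x)=[x]$ and $\tau(y)=[y]$, and it suffices to test (4) on divided partial derivatives. For $f=p$,
$$g^2\partial_x(f/g)=py,\qquad g^2\partial_y(f/g)=px,\qquad g^3\partial_x\partial_y(f/g)=p^2+pxy .$$

At $Q=(x)$ we have $v(py)=1$, so $p\notin Q^{(2)}$. At $Q=(x,y)$, the map $\tau$ kills the first two expressions, and the third has valuation $2$. So $p\in Q^{(2)}\setminus Q^{(3)}$. Both conclusions agree with the relation $p=xy$.

**Example 5.2.** Theorem B fails for some regular rings outside classes (i) and (ii). Choose $a,b\in\mathbb F_p[[t]]$ with $t,a,b$ algebraically independent, and put $u=a^p+tb^p$. The ring $R=\mathbb F_p(t,u)\cap\mathbb F_p[[t]]$ is a DVR with maximal ideal $Q=(t)$. Let $B$ be its perfect closure.

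A derivation $\eta:R\to B$ is $t$-adically continuous, so $\eta(u)=b^p\eta(t)$ in the perfect closure of $\mathbb F_p[[t]]$. Since $b^p$ is transcendental over $\mathbb F_p(t,u)$, this forces $\eta(t)=0$.

An operator $D:R\to W_m(R)\subseteq W_m(B)$ of order $<2$ takes values in the $p$-torsion of $W_m(B)$, which is isomorphic to $B$. So $D$ is an ordinary first-order differential operator, and $D(t)=[t]D(1)$. Thus $t\in Q^{\langle2\rangle}\setminus Q^{(2)}$.
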